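\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}^{m+1}}
\newcommand{\Sm}{\mathbb{S}^m}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oB}{\overline{B}}
\newcommand{\half}{\tfrac12\sigma(\Sm)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{Spt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Prescribing the Gauss curvature of closed convex sets in $\hyp$]{Prescribing the Gauss curvature of closed convex sets in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertrand and Castillon characterized the Gauss curvature measures of compact convex bodies in $\hyp$, seen from an interior point, and proved that this measure determines the body.

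We solve the same problem for all closed convex sets of dimension at least two. The ideal boundary is an arbitrary closed set, the measure may be infinite, and the base point may lie in the interior of the set, on its boundary, or at infinity. In each case we give necessary and sufficient conditions for existence. Uniqueness holds with no assumption on the behaviour at infinity, and follows from a quantitative comparison principle.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section*{Introduction}

\subsubsection*{Alexandrov's problem for convex bodies}
Choose a point $o$ inside a convex body, and project the Gauss curvature of the boundary, regarded as a measure, onto the sphere of directions at $o$. Alexandrov's problem asks which measures arise in this way and whether they determine the body. The Euclidean answer is due to A.D.~Alexandrov \cite[\S 9.1]{Al}; variational proofs were given by V.~Oliker \cite{Ol2} and J.~Bertrand \cite{Be}.

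To state the hyperbolic answer, let $m\ge1$ and let $\sigma$ be the Riemannian measure of $\Sm$. We call $\omega\subset\Sm$ \emph{convex} if it is the trace of a closed convex cone, and we set $\omega^*=\{\eta\in\Sm\mid \langle\eta,\xi\rangle\le0\ \ \forall\xi\in\omega\}$. The empty set is convex, and $\emptyset^*=\Sm$.

\begin{theorem}[Bertrand--Castillon \cite{BC}]\label{thm-BC}
A finite measure $\mu$ on $\Sm$ is the curvature measure of a compact convex body of $\hyp$ with $o$ in its interior if and only if $\mu(\Sm)>\sigma(\Sm)$, $\mu(\Sm\setminus\omega)>\sigma(\omega^*)$ for every convex $\omega\neq\Sm$, and all atoms of $\mu$ have mass less than $\half$. The body is then unique.
\end{theorem}

\subsubsection*{The unbounded setting}
Theorem \ref{thm-BC} does not cover ideal polyhedra, horoballs, cusps, or convex hulls of subsets of the sphere at infinity. Our aim is to remove the compactness of the body, the finiteness of the measure and the restriction on the base point.

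We identify $\hyp$ with the open unit ball $B\subset\R^{m+1}$ through the Klein model, and a closed convex set with its closure in $\oB$. The base point $o$ is either the origin (the \emph{finite} case) or a point of $\Sm=\partial B$ (the \emph{ideal} case). Let $\cK_o$ be the family of compact convex subsets of $\oB$ which contain $o$ and have dimension at least two. The geodesics issuing from $o$ are parametrized by their endpoints in $X=\Sm\setminus\{o\}$, and $\pi:\oB\setminus\{o\}\to X$ denotes the projection along them. Each $K\in\cK_o$ has a Gauss curvature measure $\Phi_K$ on $B$ (see Section \ref{sec-curv}), and we put
$$
\Lambda_K=K\cap X,\qquad \mu_K=\pi_\#\bigl(\Phi_K|_{B\setminus\{o\}}\bigr).
$$
We shall see that $\mu_K$ is a locally finite measure on $X\setminus\Lambda_K$.

A \emph{datum} is a pair $(\Lambda,\mu)$, where $\Lambda$ is closed in $X$, $\mu$ is a locally finite Borel measure on $X\setminus\Lambda$, and $\Lambda\cup\spt\mu$ is not contained in a single line through $o$. The last requirement corresponds to $\dim K\ge2$. Some such restriction is needed, since the curvature of a segment does not depend on its length.

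\begin{theorem}\label{thm-finite}
Let $o$ be finite, let $(\Lambda,\mu)$ be a datum, and let $\omega_0$ be the smallest convex subset of $\Sm$ containing $\Lambda\cup\spt\mu$. There exists $K\in\cK_o$ with $(\Lambda_K,\mu_K)=(\Lambda,\mu)$ if and only if the following hold:
\begin{enumerate}
\item vertex condition: $\mu(\{\xi\})<\half$ for all $\xi\in X\setminus\Lambda$;
\item Alexandrov's condition: for every convex $\omega$ with $\Lambda\subset\omega\subsetneq\omega_0$,
$$\mu(\Sm\setminus\omega)>\sigma(\omega^*)-\sigma(\omega_0^*).$$
\end{enumerate}
The set $K$ is unique. The point $o$ is interior to $K$ if and only if $\omega_0=\Sm$.
\end{theorem}

Theorem \ref{thm-BC} is the case $\Lambda=\emptyset$, $\omega_0=\Sm$; its condition on the total mass is (2) for $\omega=\emptyset$. At the other extreme, if $\Lambda$ lies in no closed hemisphere, then (2) is void and $\mu$ may grow arbitrarily fast near $\Lambda$.

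When the base point is at infinity, only a condition on the total mass remains of (2).

\begin{theorem}\label{thm-ideal}
Let $o$ be ideal and let $(\Lambda,\mu)$ be a datum. There exists $K\in\cK_o$ with $(\Lambda_K,\mu_K)=(\Lambda,\mu)$ if and only if the following hold:
\begin{enumerate}
\item vertex condition: $\mu(\{\xi\})<\half$ for all $\xi\in X\setminus\Lambda$;
\item either $\Lambda\neq\emptyset$ or $\mu(X)>\half$.
\end{enumerate}
The set $K$ is unique.
\end{theorem}

In the half-space model with $o=\infty$, we have $X=\R^m$, and $K$ is the epigraph of a function on $\R^m$. Uniqueness is then a Liouville theorem for a Monge--Amp\`ere equation with measure data, without any growth hypothesis. For instance, if $\Lambda_K=\emptyset$ and $\mu_K$ is a multiple of Lebesgue measure, then $K$ is a horoball. More generally, periodic data force $K$ to be periodic.

Both uniqueness statements follow from the next result. In it, $\cV$ is a fixed positive multiple of the second Euclidean intrinsic volume, defined in \eqref{eq-V}.

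\begin{theorem}\label{thm-comp}
Let $o$ be finite or ideal, and let $K,L\in\cK_o$ with $\Lambda_L\subset\Lambda_K$. If $\mu_L\le\mu_K+\nu$ on $X\setminus\Lambda_K$, where $\nu$ is a measure of finite mass $|\nu|$, then
$$\cV(L)-\cV(K\cap L)\le|\nu|.$$
In particular, $\mu_L\le\mu_K$ implies $L\subset K$.
\end{theorem}

The closest earlier results are Theorem \ref{thm-BC} and, for surfaces, the work of A.L.~Verner \cite{Ve1,Ve2}. The second of Verner's papers concerns existence and uniqueness of unbounded complete convex surfaces with given extrinsic curvature in Lobachevskii space. We have not had access to the text of these papers, and we claim no priority for the cases they cover. We know of no earlier result for unbounded sets in all dimensions with arbitrary data. Smooth compact versions of the problem are studied in \cite{Ol1,Ya}. Unbounded convex sets have also been studied through the Gauss curvature function \cite{RS} and through the induced metric \cite{Sc,LLR}; these are different prescription problems.

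Our proofs do not use Theorem \ref{thm-BC}, but we borrow from \cite{BC} the idea of deriving uniqueness and the necessary conditions from the monotonicity of the total curvature. The difficulty is that the masses to be compared may now be infinite. For finite $o$ we make them finite by a homothety of the Poincar\'e ball, a familiar device for smooth radial graphs. For ideal $o$ no such reduction is available near the base point. There we combine a weighted energy inequality for polytopes with a blow-down argument. The weights are powers of the difference of two solutions, as in the comparison principle for capillary graphs \cite{FH}. Existence rests on the classical extremal argument for polytopes with vertices on given rays, which we run in the presence of a small obstacle around $o$.

\subsubsection*{Organization of the paper}
Section \ref{sec-geom} collects the facts we need about three models of $\hyp$. In Section \ref{sec-curv} we define the curvature measure, prove a monotonicity inequality, and deduce the necessary conditions. Theorem \ref{thm-comp} is proved in Section \ref{sec-uniq} and existence in Section \ref{sec-exist}. The energy inequality is proved in Appendix \ref{app}.

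\section{The geometry of convex sets in hyperbolic space}\label{sec-geom}

\subsection{The Klein model}
We refer to \cite{Sch} for Euclidean convexity. Let $\cK$ be the compact space of non-empty compact convex subsets of $\oB$, with the Hausdorff topology. For $K\in\cK$, let $h_K(\eta)=\max_{z\in K}\langle z,\eta\rangle$. For $\sigma$-a.e. $\eta\in\Sm$ the maximum is attained at a single point
$$z_K(\eta)=h_K(\eta)\eta+\nabla h_K(\eta),$$
which is an extreme point of $K$. If $K_n\to K$, then $z_{K_n}\to z_K$ a.e. If $M\subset L$, then for a.e. $\eta$
\begin{equation}\label{eq-supp}
h_M(\eta)=h_L(\eta)\iff z_L(\eta)\in M\iff z_L(\eta)=z_M(\eta).
\end{equation}
A \emph{cap centred at} $\xi\in\Sm$ is a set $\{z\in\oB\mid\langle z,\xi\rangle>t\}$ with $|t|<1$. We set
\begin{equation}\label{eq-V}
\cV(K)=\frac12\int_{\Sm}\bigl(mh_K^2-|\nabla h_K|^2\bigr)\,d\sigma .
\end{equation}
This is a positive multiple of the mixed volume $V(K,K,\oB,\dots,\oB)$. By Kubota's formula, it is thus a multiple of the mean area of the projections of $K$ onto $2$-planes \cite[\S5.3]{Sch}. Hence $\cV$ is continuous and monotone, and
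\begin{equation}\label{eq-strict}
M\subsetneq L\ \text{ and }\ \dim L\ge2\quad\Longrightarrow\quad\cV(M)<\cV(L).
\end{equation}

\subsection{The half-space model}
When $o$ is ideal we use coordinates $(x,y)\in\R^m\times[0,\infty)$ with $o=\infty$, so that $\pi(x,y)=x$. The map $(x,y)\mapsto(x,|x|^2+y^2)$ sends geodesics to straight segments. A set $K\in\cK$ with $\infty\in K\ne\{\infty\}$ is therefore the union of $\infty$ and the epigraph of a function $f_K:\R^m\to[0,\infty]$ such that $|x|^2+f_K^2$ is convex (compare \cite{FIV}). We have $\Lambda_K=\{f_K=0\}$.

The caps whose closure avoids $\infty$ are the half-balls
$$H(p,a)=\{(x,y)\mid y\ge0,\ |x-p|^2+y^2<a^2\}.$$
Let $\rho_K(p)$ be the Euclidean distance from $(p,0)$ to $K$. The function
$$|p|^2-\rho_K(p)^2=\max_{(x,y)\in K}\bigl(2\langle p,x\rangle-|x|^2-y^2\bigr)$$
is convex, so for a.e. $p$ there is a unique nearest point $(x_K(p),y_K(p))\in K$. If $(x_0,y_0)\in K$, comparing distances gives
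\begin{equation}\label{eq-anchor}
\rho_K(p)\le|p-x_0|+y_0,\qquad y_K(p)^2\le y_0^2+2|p-x_0|\,|x_K(p)-x_0|.
\end{equation}

For $R>0$ let $S_R=\{(x,0)\mid |x|\ge R\}\cup\{\infty\}$. If $K\supset S_R$, then $|x|^2+f_K^2$ is convex and equals $|x|^2$ for $|x|\ge R$, so $f_K$ is continuous and $f_K\le R$. Since complements of half-balls are convex, we have for any $K$
\begin{equation}\label{eq-hull}
\rho_{\conv(K\cup S_R)}(p)=\min\{\rho_K(p),(R-|p|)_+\}.
\end{equation}

\subsection{Homotheties of the Poincar\'e ball}
The Poincar\'e coordinate $v$ of a point $z\in\oB$ is given by $z=2v/(1+|v|^2)$. For $\lambda>1$ let $D_\lambda$ be the map $v\mapsto\lambda v$, and let $B_\lambda=\{|v|<1/\lambda\}$. Then $D_\lambda:B_\lambda\to B$ is conformal for the hyperbolic metric and preserves the rays from the origin. If $0\in K\in\cK$, we put $K^\lambda=D_\lambda(K\cap\oB_\lambda)$.

\begin{lemma}
The set $K^\lambda$ is convex, depends continuously on $K$, and decreases to $K$ as $\lambda\downarrow1$.
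\end{lemma}
\begin{proof}
The set $K$ is defined by inequalities $\langle a,z\rangle\le t$ with $t\ge0$. The corresponding inequalities for $K^\lambda$ are $2\lambda\langle a,v\rangle\le t(\lambda^2+|v|^2)$, that is,
$$\lambda\langle a,z\rangle\le t\Bigl(1+\frac{\lambda^2-1}{2}\bigl(1+\sqrt{1-|z|^2}\bigr)\Bigr).$$
The right-hand side is concave in $z$, so $K^\lambda$ is convex. Continuity holds because $K\cap\oB_\lambda$ is the image of $K$ under the radial retraction onto $\oB_\lambda$. The last claim holds because $K$ is closed and star-shaped.
\end{proof}

\section{The curvature measure}\label{sec-curv}

\subsection{Definition of the curvature measure}
For $z\in B$ and $\eta\in\Sm$ let
$$w(z,\eta)=\frac{\sqrt{1-|z|^2}}{(1-\langle z,\eta\rangle^2)^{(m+1)/2}},$$
and set $w(z,\eta)=0$ if $|z|=1$. The function $w$ is lower semicontinuous. For $K\in\cK$ we write $w_K(\eta)=w(z_K(\eta),\eta)$ and define a locally finite measure on $B$ by
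$$\Phi_K=(z_K)_\#(w_K\,\sigma).$$
For a compact body around the origin, $\pi_\#\Phi_K$ is the curvature measure of \cite{BC}, and $\Phi_K$ is Kohlmann's measure \cite{Ko}; see \cite[\S2.1]{BC}. We use the following properties without further comment.

\begin{itemize}
\item $\Phi_K$ is concentrated on extreme points. In particular $\mu_K(\Lambda_K)=0$.
\item If $M\subset L$, then $\Phi_M\ge\Phi_L$ on $M$, by \eqref{eq-supp}. Two sets which agree on an open set have the same curvature there.
\item If $K_n\to K$, then $\int\phi\,d\Phi_{K_n}\to\int\phi\,d\Phi_K$ for $\phi\in C_c(B)$, by dominated convergence.
\item $\Phi_K(\{z\})$ is the hyperbolic exterior solid angle of $K$ at $z$. Indeed, the hyperbolic norm of a covector $\eta$ at $z$ is proportional to $|A\eta|$, where $A=(I-z\otimes z)^{1/2}$, and $w(z,\cdot)$ is the Jacobian of $\eta\mapsto A\eta/|A\eta|$. In particular $\int w(z,\cdot)\,d\sigma=\sigma(\Sm)$.
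\item $\Phi$ is equivariant under hyperbolic isometries. This holds for polytopes in $B$ by the previous item, and in general by density.
\end{itemize}

The same density argument gives the next two lemmas.

\begin{lemma}\label{lem-dil}
If $0\in K\in\cK$, then $(D_\lambda)_\#(\Phi_K|_{B_\lambda})\le\Phi_{K^\lambda}$.
\end{lemma}
\begin{proof}
If $K$ is a polytope in $B$, the left-hand side is a sum of atoms. Since $D_\lambda$ is conformal, $K^\lambda$ has the same exterior angle at $D_\lambda(z)$ as $K$ has at $z\in B_\lambda$, and the inequality follows. For general $K$, approximate by polytopes containing $0$ and test against non-negative functions in $C_c(B)$.
\end{proof}

\begin{lemma}\label{lem-half}
Suppose $\infty\in K\neq\{\infty\}$. For every non-negative Borel function $\phi$,
\begin{equation}\label{eq-half}
\int\phi\,d\Phi_K=\int_{\{y_K>0\}}\phi\bigl(x_K(p),y_K(p)\bigr)\,\frac{y_K(p)}{\rho_K(p)^{m+1}}\,dp.
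\end{equation}
\end{lemma}
\begin{proof}
First let $K$ be the convex hull of $\infty$ and finitely many points $(x_i,g_i)$ with $g_i>0$. The point $(x_i,g_i)$ is nearest to $(x_i+g_iq,0)$ exactly when $(q,-1)$ is an outer normal there. No outer normal points upwards. Hence the exterior angle is the integral of $(1+|q|^2)^{-(m+1)/2}$ over these $q$, which is \eqref{eq-half}.

Such polytopes are dense. For $\phi$ continuous with compact support in $\{y>0\}$, both sides pass to the limit: the nearest points converge a.e., and the integrands are bounded by a multiple of $(1+|p|)^{-m-1}$.
\end{proof}

\subsection{Monotonicity of the curvature}
For convex bodies, the monotonicity of the total curvature is obtained in \cite[\S2.2]{BC} from a Cauchy--Crofton formula. We need a quantitative version that allows infinite mass, and we prove it directly.

\begin{proposition}\label{prop-mono}
Let $M\subset L$ in $\cK$ have the same ideal points, and let $N=\{h_M<h_L\}$. Then
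\begin{equation}\label{eq-mono}
\int_Nw_M\,d\sigma+\cV(L)-\cV(M)\le\int_Nw_L\,d\sigma=\Phi_L(B\setminus M).
\end{equation}
\end{proposition}
\begin{proof}
The equality follows from \eqref{eq-supp}. Suppose first that $L\subset B$. As $w_M=w_L$ a.e. outside $N$, we must show that
$$\Phi_L(B)-\Phi_M(B)\ge\cV(L)-\cV(M).$$
Averaging both sets over rotations with the same smooth kernel, we may assume that $h_M$ and $h_L$ are smooth. Let $h=(1-t)h_M+th_L$, so that $\dot h\ge0$ and $A=\nabla^2h+hI\ge0$. Put
$$J=(1-h^2)^{-(m+1)/2}\ge1,\qquad Q=(1-h^2-|\nabla h|^2)^{1/2}\in(0,1].$$
The total curvature of the set with support function $h$ is $\int JQ\,d\sigma$. We have $J'(h)(1-h^2)=(m+1)hJ$ and $\nabla(1/Q)=A\nabla h/Q^3$. An integration by parts gives
\begin{align*}
\frac{d}{dt}\int JQ\,d\sigma
&=\int\dot h\Bigl(J'Q-\frac{Jh}{Q}+\operatorname{div}\frac{J\nabla h}{Q}\Bigr)d\sigma\\
&=\int\dot h\,J\Bigl(\frac{\tr A}{Q}+\frac{A(\nabla h,\nabla h)}{Q^3}\Bigr)d\sigma
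\ \ge\ \int\dot h\,(\Delta h+mh)\,d\sigma.
\end{align*}
The last integral is the derivative of \eqref{eq-V}, which settles this case.

In general, let $M_\eps=\conv(M\cup\{z\in L\mid|z|\ge1-\eps\})$ and $N_\eps=\{h_{M_\eps}<h_L\}$. For $s<1$, the first case applied to $sM_\eps\subset sL$ gives
$$\int_{N_\eps}w(sz_{M_\eps}(\eta),\eta)\,d\sigma+s^2\bigl(\cV(L)-\cV(M_\eps)\bigr)\le\int_{N_\eps}w(sz_L(\eta),\eta)\,d\sigma.$$
On $N_\eps$ we have $|z_L|<1-\eps$. We can thus let $s\to1$, using bounded convergence on the right and Fatou's lemma on the left. Since $L\cap\Sm\subset M$, we have $M_\eps\downarrow M$ and $N_\eps\uparrow N$ as $\eps\downarrow0$. A second use of Fatou's lemma gives \eqref{eq-mono}.
\end{proof}

\subsection{Curvature near the sphere at infinity}
The constant $\half$ enters through the following two lemmas.

\begin{lemma}\label{lem-cap}
Let $H$ be a cap centred at $\xi$. Suppose that the sets $K_n\in\cK$ have no ideal point in $H$ and contain points $z_n\to\xi$. Then $\liminf\Phi_{K_n}(H)\ge\half$.
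\end{lemma}
\begin{proof}
Let $M_n=\conv(\{z_n\}\cup(K_n\setminus H))$ and $E_n=\{\eta\mid z_{K_n}(\eta)\in H\}$. Up to a null set, $E_n$ contains $\{h_{M_n}<h_{K_n}\}$. By \eqref{eq-supp} and \eqref{eq-mono},
$$\Phi_{K_n}(H)=\int_{E_n}w_{K_n}\,d\sigma\ge\int_{E_n}w_{M_n}\,d\sigma.$$
There is a neighbourhood $V$ of $\xi$ in $\Sm$ on which $\langle z_n,\cdot\rangle>h_{\oB\setminus H}$ for all large $n$. Then $V\subset E_n$ up to a null set, and $z_{M_n}=z_n$ on $V$. The function $w(z_n,\cdot)$ is even, has integral $\sigma(\Sm)$, and tends to $0$ uniformly away from $\pm\xi$. Hence $\liminf\int_Vw(z_n,\cdot)\,d\sigma\ge\half$.
\end{proof}

\begin{lemma}\label{lem-cusp}
Let $o=\infty$, let $A\subset\R^m$ be compact, and let $K_n\to K$ with $\infty\in K_n\ne\{\infty\}$.
\begin{enumerate}
\item If $K\neq\{\infty\}$, there is $C$ such that $\Phi_{K_n}(A\times[T,\infty))\le C/T$ for all large $n$ and $T$.
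\item If $K=\{\infty\}$, then $\limsup\mu_{K_n}(A)\le\half$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sets $K_n$ contain a bounded sequence of points. By \eqref{eq-anchor}, $x_{K_n}(p)\in A$ implies $y_{K_n}(p)^2\le C(1+|p|)$, and it also implies $\rho_{K_n}(p)\ge|p|-C$. By \eqref{eq-half}, the mass is at most $C\int_{|p|\ge T^2/C}|p|^{-m-1/2}dp\le C'/T$.

(2) We may assume that $K_n$ has points over $A$. Let $(x_n,y_n)$ be a lowest one; then $y_n\to\infty$. Apply the isometry $(x,y)\mapsto(x-x_n,y)/y_n$. Now $A$ lies in a ball $\{|x|\le a_n\}$ with $a_n\to0$, the set contains $(0,1)$, and its points over $A$ have height at least $1$. By \eqref{eq-anchor} and \eqref{eq-half},
$$\mu_{K_n}(A)\le\int_{\R^m}\frac{(1+2a_n|p|)^{1/2}\,dp}{\bigl(1+(|p|-a_n)_+^2\bigr)^{(m+1)/2}}\longrightarrow\int_{\R^m}\frac{dp}{(1+|p|^2)^{(m+1)/2}}=\half.\qedhere$$
\end{proof}

\subsection{The necessary conditions}
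For finite $o$ and $0\in K\in\cK$, let $\omega_K$ be the closure of $\pi(K\setminus\{0\})$. It is convex, and $\Phi_K(\{0\})=\sigma(\omega_K^*)$. It equals $\Sm$ exactly when $0$ is interior to $K$.

\begin{proposition}\label{prop-nec}
Let $K\in\cK_o$. Then $(\Lambda_K,\mu_K)$ is a datum satisfying conditions (1) and (2) of Theorem \ref{thm-finite} or \ref{thm-ideal}, according to the type of $o$. If $o$ is finite, then $\omega_0=\omega_K$.
\end{proposition}
\begin{proof}
If $A\subset X\setminus\Lambda_K$ is compact, then $K\cap\pi^{-1}(A)$ can accumulate on $\Sm$ only at $o$. So $\mu_K(A)<\infty$; in the ideal case we use Lemma \ref{lem-cusp}(1) for a constant sequence.

Since $w>0$ on $B\times\Sm$, for a.e. $\eta$ the point $z_K(\eta)$ belongs to $\{o\}\cup\Lambda_K\cup\pi^{-1}(\spt\mu_K)$. Thus $K$ lies in the closed convex hull of this set. It follows that $\Lambda_K\cup\spt\mu_K$ is not contained in a line through $o$, and that $\omega_K\subset\omega_0$ for finite $o$. The opposite inclusion is clear.

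A ray from $o$ contains at most one extreme point of $K$ other than $o$. The exterior angle there is less than $\half$, because $\dim K\ge2$. This is the vertex condition.

Let $o$ be finite, and let $\omega$ be convex with $\Lambda_K\subset\omega\subsetneq\omega_K$. Let $M$ be the intersection of $K$ with the cone over $\omega$, so that $0\in M\subsetneq K$. At a.e. point of $\omega^*\setminus\omega_K^*$ we have $h_M=0<h_K$, $z_M=0$ and $w_M=1$. By \eqref{eq-mono} and \eqref{eq-strict},
$$\sigma(\omega^*)-\sigma(\omega_K^*)<\Phi_K(B\setminus M)=\mu_K(\Sm\setminus\omega).$$

Finally, let $o$ be ideal and $\Lambda_K=\emptyset$. Take $M=[z,o]$ with $z\in K\cap B$. Then \eqref{eq-mono} and \eqref{eq-strict} give $\Phi_K(B)>\Phi_M(B)=\half$.
\end{proof}

\section{Uniqueness of the convex set with prescribed curvature}\label{sec-uniq}

In this section $K$, $L$ and $\nu$ are as in Theorem \ref{thm-comp}. We prove the inequality in that theorem. Its last assertion then follows from \eqref{eq-strict}.

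\subsection{The case of a finite base point}
Fix $\lambda>1$, and let $M=K^\lambda\cap L$ and $W=\pi(L\setminus K^\lambda)$. The sets $M$ and $L$ have the same ideal points, and $W\cap\Lambda_K=\emptyset$.

A point of $K^\lambda\cap\pi^{-1}(W)$ is an interior point of a segment of $L$. So for a.e. $\eta$ such that $z_{K^\lambda}(\eta)\in\pi^{-1}(W)$, we have $z_M(\eta)=z_{K^\lambda}(\eta)\neq z_L(\eta)$, and hence $h_M(\eta)<h_L(\eta)$. Proposition \ref{prop-mono} therefore gives
$$\mu_{K^\lambda}(W)+\cV(L)-\cV(M)\le\Phi_L(B\setminus M)\le\mu_L(W)\le\mu_K(W)+|\nu|.$$

No ray with endpoint in $W$ is contained in $K^\lambda$, so $K\cap\pi^{-1}(W)\subset B_\lambda$. Consequently $\mu_K(W)$ is finite, and $\mu_K(W)\le\mu_{K^\lambda}(W)$ by Lemma \ref{lem-dil}. We obtain $\cV(L)-\cV(K^\lambda\cap L)\le|\nu|$, and we let $\lambda\downarrow1$. \qed

\subsection{The case of an ideal base point}
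Choose half-space coordinates such that $o=\infty$ and $(0,1)\in K$. Here and in the appendix, $C$ denotes constants depending only on $m$, and
$$G(t)=\min\{1,t_+\}^{m+1}.$$
We use the following approximate comparison, which is proved in Appendix \ref{app}.

\begin{proposition}\label{prop-energy}
Let $0<b\le\theta\le\frac14$ and $0<\eps\le1$. Let $P_1\subset P_0$ in $\cK$ have the same ideal points, and suppose that $P_1$ contains $S_1$ and $(0,\theta)$. Put
$$\Theta(x)=G\Bigl(\frac{f_{P_1}(x)-f_{P_0}(x)-b}{\eps(\theta+|x|)^2}\Bigr).$$
Then $\int\Theta\,d\mu_{P_1}\le\int\Theta\,d\mu_{P_0}+C\eps$.
\end{proposition}

\subsubsection*{Removing caps from $L$}
Call a cap \emph{free} if its closure misses $K$. Free caps are half-balls $H(p,a)$ with $a<\rho_K(p)$. If $U$ is a finite union of free caps, then $L\cap\overline U$ is compact in $B$, since $\Lambda_L\subset\Lambda_K$. We may thus define
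$$\delta(U)=\Phi_L(\overline U)-\Phi_{L\setminus U}(\overline U).$$
The two measures agree outside $\overline U$, and $\delta$ is additive on unions with disjoint closures. For a.e. $\eta$, the points $z_L(\eta)$ and $z_{L\setminus U}(\eta)$ either coincide or both lie in $\overline U$. So Proposition \ref{prop-mono} yields
\begin{equation}\label{eq-drop}
\delta(U)\ge\cV(L)-\cV(L\setminus U).
\end{equation}
We measure the gap between $K$ and $L$ at scale $R$ by
$$\gamma_R=R^{-1}\max(f_{K_R}-f_{L_R})\in[0,1],$$
where $K_R=\conv(K\cup S_R)$ and $L_R=\conv(L\cup K_R)$.

\begin{lemma}\label{lem-drop}
For each $U$, all sufficiently large $R$ and all $\eps\in(0,1]$,
$$\delta(U)\le|\nu|+C\eps+C\eps^{-m-1}\gamma_R^{1/4}.$$
\end{lemma}
\begin{proof}
Write $U=\bigcup_kH(p_k,a_k)$, and choose $b\in(0,1]$ with $a_k+2b\le\rho_K(p_k)$ for all $k$. Let $R\ge4$ and $P=\conv((L\setminus U)\cup K_R)$. Then $K_R\subset P\subset L_R$, and these three sets have the same ideal points. Define
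$$\Theta(x)=G\Bigl(\frac{R\,(f_{K_R}(x)-f_P(x)-b)}{\eps(1+|x|)^2}\Bigr).$$
This function is continuous, with compact support in $\{|x|<R\}\setminus\Lambda_K$. All the integrals below are therefore finite. The map $(x,y)\mapsto(x,y)/R$ is an isometry, so Proposition \ref{prop-energy}, with $\theta=1/R$ and $b/R$ in place of $b$, gives
\begin{equation}\label{eq-1}
\int\Theta\,d\mu_{K_R}\le\int\Theta\,d\mu_P+C\eps.
\end{equation}

We claim that $\Theta=1$ on $\pi(L\cap\overline U)$ when $R$ is large. For $x$ in this bounded set, the highest point $(x,y)$ of $\overline U$ over $x$ belongs to $L\setminus U$, so $f_P(x)\le y$. This point lies on the hemisphere bounding some $H(p_k,a_k)$. For large $R$, the set $K_R$ misses $H(p_k,a_k+2b)$ by \eqref{eq-hull}, so $f_{K_R}(x)\ge y+2b$. The claim follows.

The extreme points of $P$ over $\{\Theta>0\}$ are not in $K_R$, so they belong to $L\setminus U$. Together with the claim, this gives
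\begin{equation}\label{eq-2}
\int\Theta\,d\mu_P\le\int\Theta\,d\mu_{L\setminus U}=\int\Theta\,d\mu_L-\delta(U)\le\int\Theta\,d\mu_K+|\nu|-\delta(U).
\end{equation}
It remains to prove that
\begin{equation}\label{eq-3}
\int\Theta\,d\mu_K\le\int\Theta\,d\mu_{K_R}+C\eps^{-m-1}\gamma_R^{1/4}.
\end{equation}

Rescale by $1/R$, and put $\theta=1/R$ and $r=\theta+|x|$. Now $(0,\theta)\in K$, the function $\Theta$ vanishes for $|x|\ge1$, and
$$\Theta\le G\bigl(\min\{\gamma_R,f_K\}/(\eps r^2)\bigr).$$
Write $x,y,\rho$ for $x_K(p),y_K(p),\rho_K(p)$. If $\rho<1-|p|$, then $K$ and $K_R$ have the same nearest point, by \eqref{eq-hull}. By \eqref{eq-half}, it suffices to bound the integral of $\Theta(x)y\rho^{-m-1}$ over the remaining $p$. For these, \eqref{eq-anchor} gives $|p|\ge3/8$ and $y^2\le2|p|r$. There are two cases.
\begin{itemize}
\item If $|x|\le|p|/2$, then $\rho\ge|p|/2$. Using $G(t)\le t^{1/4}$ for $t\ge0$, we bound the integrand by $C(\gamma_R/\eps)^{1/4}|p|^{-m-1/2}$.
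\item If $|p|/2<|x|<1$, then $|p|\le2$ and $r\ge3/16$. So $\Theta(x)\le C\eps^{-m-1}\gamma_Ry^m$. As $y\le\rho$, the integrand is at most $C\eps^{-m-1}\gamma_R$.
\end{itemize}
Integrating these bounds proves \eqref{eq-3}. The lemma is the sum of \eqref{eq-1}, \eqref{eq-2} and \eqref{eq-3}.
\end{proof}

\subsubsection*{The blow-down}
We apply Lemma \ref{lem-drop} twice. The first application shows that the gap is small at large scales.

\begin{lemma}\label{lem-blow}
There is a sequence $R_k\to\infty$ such that $\gamma_{R_k}\to0$.
\end{lemma}
\begin{proof}
Choose $R_k\to\infty$ such that the rescaled sets $K/R_k$ and $L/R_k$ converge in $\cK$, to $K_\infty$ and $L_\infty$. Both limits contain the geodesic from $(0,0)$ to $\infty$. We claim that $L_\infty\subset K_\infty$.

If not, then $\dim L_\infty\ge2$, and some cap $H$ meets $L_\infty$ while $\overline H\cap K_\infty=\emptyset$. The caps $R_kH$ are free for large $k$. Since $\overline H$ avoids $(0,0)$ and $\infty$, their closures are pairwise disjoint after passing to a subsequence. By equivariance, \eqref{eq-drop} can be applied after rescaling:
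$$\delta(R_kH)\ge\cV(L/R_k)-\cV\bigl((L/R_k)\setminus H\bigr).$$
Every limit of the sets $(L/R_k)\setminus H$ lies in $L_\infty\setminus H$. Therefore
$$\liminf\delta(R_kH)\ge\cV(L_\infty)-\cV(L_\infty\setminus H)>0.$$
By additivity, $\delta$ is unbounded. But Lemma \ref{lem-drop} with $\eps=1$ gives $\delta(U)\le|\nu|+C$ for all $U$. This contradiction proves the claim.

It follows that $K_{R_k}/R_k$ and $L_{R_k}/R_k$ have the same limit $\conv(K_\infty\cup S_1)$. The associated convex functions $|x|^2+f^2$ lie between $|x|^2$ and $\max\{1,|x|^2\}$, so they are locally equicontinuous. Hence both sequences of height functions converge uniformly to that of the limit, and $\gamma_{R_k}\to0$.
\end{proof}

Now take $R=R_k$ in Lemma \ref{lem-drop}, let $k\to\infty$, and then let $\eps\to0$. With \eqref{eq-drop} we obtain
$$\cV(L)-\cV(L\setminus U)\le|\nu|$$
for every finite union $U$ of free caps. The complement of $K$ in $\oB$ is a countable union of free caps, so we can let $L\setminus U$ decrease to $K\cap L$. This completes the proof of Theorem \ref{thm-comp}. \qed

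\section{Solving the prescription problem}\label{sec-exist}

Let $(\Lambda,\mu)$ be a datum satisfying conditions (1) and (2) of Theorem \ref{thm-finite} or \ref{thm-ideal}. By Proposition \ref{prop-nec} and Theorem \ref{thm-comp}, it only remains to construct $K$.

\subsection{A discrete problem with an obstacle}
Let $O$ be a closed ball centred at $o$ in the finite case, and a closed horoball centred at $o$ in the ideal case. In the Klein model, $O$ is an ellipsoid containing $o$.

\begin{lemma}\label{lem-disc}
Let $\xi_1,\dots,\xi_N\in X\setminus\Lambda$ be distinct, and let $0<a_i<\half$. There are points $z_i\in B$ with $\pi(z_i)=\xi_i$ such that the curvature of $\conv(O\cup\Lambda\cup\{z_1,\dots,z_N\})$ is $\sum a_i\delta_{z_i}+\tau$, where $\tau$ is a non-negative measure concentrated on $\partial O$.
\end{lemma}
\begin{proof}
Let $z_i$ range over the segment $[z_i^0,\xi_i)$, where $z_i^0$ is the point at which $[o,\xi_i]$ leaves $O$. Let $\kappa_i$ be the curvature of the convex hull at $z_i$. It is the integral of $w(z_i,\cdot)$ over the set of $\eta$ for which $\langle z_i,\eta\rangle$ exceeds $h_O(\eta)$, $\sup_{\xi\in\Lambda}\langle\xi,\eta\rangle$ and all the $\langle z_j,\eta\rangle$ with $j\ne i$. Equality with one of these quantities occurs only on a null set, because support points are a.e. unique and $\partial O$ is smooth. Hence $\kappa_i$ is continuous in $(z_1,\dots,z_N)$. It vanishes when $z_i=z_i^0$, and it does not increase when another point $z_j$ moves away from $o$.

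Consider the configurations with $\kappa_i\le a_i$ for all $i$. They form a non-empty closed set. Take a cap centred at $\xi_i$ which misses $O$, $\Lambda$ and the other rays. The only possible extreme point of the hull in this cap is $z_i$. Lemma \ref{lem-cap} then shows that $z_i$ stays away from $\xi_i$, so our set of configurations is compact.

Choose a configuration in it which maximizes $\sum|z_i-o|$. If $\kappa_i<a_i$, we could move $z_i$ slightly outwards and stay in the set. So $\kappa_i=a_i$ for all $i$. The other extreme points of the hull in $B$ lie on $\partial O$.
\end{proof}

\subsection{The limit has the prescribed ideal boundary}
By the vertex condition, every point of $X\setminus\Lambda$ has a neighbourhood of mass less than $\half$. Partition larger and larger compact subsets of $X\setminus\Lambda$ into small Borel pieces, and move the mass of each piece to a point of $\spt\mu$ in it. This gives finitely supported measures $\mu_n$ on $\spt\mu$, with atoms less than $\half$, which converge to $\mu$ against $C_c(X\setminus\Lambda)$.

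Let $O_n$ be the Euclidean ball $\{|z|\le1/(n+1)\}$ in the finite case, and the horoball $\{y\ge n\}$ in the ideal case. Apply Lemma \ref{lem-disc} to $\mu_n$ and $O_n$. We get sets $K_n$ and measures $\tau_n$ on $\partial O_n$ with
$$\Lambda_{K_n}=\Lambda,\qquad \tau_n\le\Phi_{K_n},\qquad\pi_\#(\Phi_{K_n}-\tau_n)=\mu_n.$$
After passing to a subsequence, $K_n\to K\in\cK$, and $K$ contains $o$ and $\Lambda$.

Suppose that $\xi\in\Lambda_K\setminus\Lambda$. Choose a cap $H$ centred at $\xi$, so small that $o\notin\overline H$ and that the compact set $\pi(\overline H)$ misses $\Lambda$ and has $\mu$-measure less than $\half$. For large $n$ the obstacle $O_n$ misses $H$. Hence
$$\limsup\Phi_{K_n}(H)\le\limsup\mu_n(\pi(\overline H))\le\mu(\pi(\overline H))<\half.$$
This contradicts Lemma \ref{lem-cap}, so $\Lambda_K=\Lambda$.

\subsection{No curvature is lost at the base point}
Let $\phi\in C_c(X\setminus\Lambda)$ with $0\le\phi\le1$. Since $\Lambda_K=\Lambda$, the parts of the sets $K_n\cap\pi^{-1}(\spt\phi)$ outside any given neighbourhood of $o$ stay in a compact subset of $B$. Thus mass can be lost only at $o$.

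\subsubsection*{The finite case}
The set $K_n$ is the convex hull of $O_n$ and a subset of the cone over $\omega_0$. It follows that $\Lambda\subset\omega_K\subset\omega_0$. It also follows that for $\eta\in\omega_0^*$ we have $z_{K_n}(\eta)=\eta/(n+1)$ and $w_{K_n}(\eta)\ge1$. So $\tau_n$ has mass at least $\sigma(\omega_0^*)$.

Let $\chi\in C_c(B)$ take values in $[0,1]$ and equal $1$ near $0$. For large $n$,
$$0\le\int\phi\,d\mu_n-\int(1-\chi)\,(\phi\circ\pi)\,d\Phi_{K_n}\le\int\chi\,d\Phi_{K_n}-\sigma(\omega_0^*).$$
Let $n\to\infty$, and then let $\chi$ decrease to the indicator function of $\{0\}$. We find that $\mu-\mu_K$ is a non-negative measure of mass at most $\sigma(\omega_K^*)-\sigma(\omega_0^*)$. As $\mu_K$ is concentrated on $\omega_K$, this implies
$$\mu(\Sm\setminus\omega_K)\le\sigma(\omega_K^*)-\sigma(\omega_0^*).$$
Alexandrov's condition now forces $\omega_K=\omega_0$, and therefore $\mu_K=\mu$.

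\subsubsection*{The ideal case}
Suppose that $K=\{\infty\}$. Then $\Lambda=\emptyset$, so by condition (2) some bounded open set $A$ has $\mu(A)>\half$. This gives $\liminf\mu_{K_n}(\overline A)\ge\liminf\mu_n(A)>\half$, contrary to Lemma \ref{lem-cusp}(2).

Hence $K\ne\{\infty\}$, and Lemma \ref{lem-cusp}(1) applies. The curvature of $K_n$ over $\spt\phi$ above height $T$ is $O(1/T)$, uniformly in large $n$. For $n\ge T$ this includes the part of $\tau_n$ over $\spt\phi$. Letting $n\to\infty$ and then $T\to\infty$, we get $\int\phi\,d\mu=\int\phi\,d\mu_K$.

\medskip
In both cases $(\Lambda_K,\mu_K)=(\Lambda,\mu)$. Since $\Lambda\cup\spt\mu$ is not contained in a line through $o$, we have $\dim K\ge2$. Theorems \ref{thm-finite} and \ref{thm-ideal} are proved. \qed

\appendix
\section{An energy inequality for convex graphs}\label{app}

\subsection{Variation of the curvature of a polytope}
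Let $x_1,\dots,x_N\in\R^m$ be distinct, and put $d_{ij}=|x_i-x_j|$. For $g\in(0,\infty)^N$, consider the convex hull of $\infty$ and the points $(x_i,g_i)$. Let $\kappa_i(g)$ be its curvature at $(x_i,g_i)$, and set
$$\rho(p)^2=\min_i\bigl(|p-x_i|^2+g_i^2\bigr),\qquad V_i=\{p\mid |p-x_i|^2+g_i^2=\rho(p)^2\}.$$
Substituting $p=x_i+g_iq$ in \eqref{eq-half}, we see that $\kappa_i(g)$ is the integral of $(1+|q|^2)^{-(m+1)/2}$ over the polyhedron
$$\Bigl\langle q,\frac{x_j-x_i}{d_{ij}}\Bigr\rangle\le s_{ij}:=\frac{d_{ij}^2+g_j^2-g_i^2}{2g_id_{ij}}\qquad(j\neq i).$$
In particular $\kappa_i$ is continuous. We call $g$ \emph{generic} if, for each $i$, the $N-1$ hyperplanes appearing here are distinct. The non-generic points lie in a proper algebraic set. So a segment starting outside this set meets it only finitely many times.

The next computation is of a kind familiar in semi-discrete optimal transport.

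\begin{lemma}\label{lem-var}
Let $g$ be generic and $u,\Theta\in\R^N$. Then the $\kappa_i$ are $C^1$ near $g$, and
$$-\frac{d}{dt}\Big|_{t=0}\sum_i\Theta_i\kappa_i(g+tu)=\sum_{i<j}\frac{E_{ij}}{2d_{ij}}\int_{V_i\cap V_j}\rho^{-m-1}\,d\cH^{m-1},$$
where
$$E_{ij}=\bigl(d_{ij}^2+(g_i-g_j)^2\bigr)(u_i\Theta_i+u_j\Theta_j)+2g_ig_j(u_i-u_j)(\Theta_i-\Theta_j).$$
\end{lemma}
\begin{proof}
The derivative of $\kappa_i$ with respect to $s_{ij}$ is the integral of the density over the corresponding facet. This integral is continuous at generic points, and it equals $g_i^2\int_{V_i\cap V_j}\rho^{-m-1}d\cH^{m-1}$. Moreover
$$g_i^2\,\frac{d s_{ij}}{dt}=\frac{2g_ig_ju_j-(d_{ij}^2+g_i^2+g_j^2)u_i}{2d_{ij}}.$$
Multiply by $\Theta_i$, sum, and group the terms $(i,j)$ and $(j,i)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-energy}}
Write $f_0=f_{P_0}$ and $f_1=f_{P_1}$. These functions are continuous and have the same zeros. They satisfy $f_0\le f_1\le1$ and $f_1(0)\le\theta$.

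Choose points $x_i$ in $\{|x|\le2\}$, one of which is $0$, and numbers $\beta_i\in(0,\theta)$. Put
$$g^0_i=f_0(x_i)+\beta_i,\qquad g'_i=g^0_i+b,\qquad g^1_i=f_1(x_i)+\beta_i,\qquad\Theta_i=\Theta(x_i).$$
We take the $\beta_i$ so that $g'$ avoids the algebraic set above, and we shall prove
\begin{equation}\label{eq-discrete}
\sum_i\Theta_i\kappa_i(g^1)\le\sum_i\Theta_i\kappa_i(g^0)+C\eps.
\end{equation}
Along the segment from $g^0$ to $g'$, the direction is $u_i\equiv b$, so $E_{ij}\ge0$ and $\sum\Theta_i\kappa_i$ does not increase. It therefore suffices to show that the right-hand side in Lemma \ref{lem-var} is at least $-C\eps$ at each generic point $g$ of the segment from $g'$ to $g^1$. On this segment,
$$u_i=f_1(x_i)-f_0(x_i)-b,\qquad\Theta_i=G(t_i),\qquad t_i=\frac{u_i}{\eps r_i^2},\qquad r_i=\theta+|x_i|.$$
All heights $g_i$ are at most $2$. The height over $0$ is at most $3\theta$, so $\rho(p)\le|p|+3\theta$.

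\subsubsection*{The contribution of one pair}
Put $\ell=m+1$ and $\psi(s)=\min\{1,s^2\}s^{-m-1}$. The function $\psi$ is non-increasing. We claim that at every $p\in V_i\cap V_j$,
\begin{equation}\label{eq-edge}
E_{ij}\,\rho(p)^{-m-1}\ge-C\eps\,d_{ij}^2\,\psi(|p|+\theta).
\end{equation}
Since $u_i\Theta_i\ge0$ for all $i$, we need only consider the case $u_i<u_j$ and $\Theta_i>\Theta_j$, up to exchanging $i$ and $j$. In this case $0<u_i<u_j$, $t_j<t_i$ and $t_j<1$. Hence $r_i<r_j$, and both $u_i/u_j$ and $t_j/t_i$ are at least $r_i^2/r_j^2$. Write $r_i^2/r_j^2=1-e$, so that $e\le2d_{ij}/r_j$. Then
$$u_j-u_i\le eu_j,\qquad\Theta_i-\Theta_j\le\bigl(1-(1-e)^\ell\bigr)\Theta_i\le\ell e\,\Theta_i,$$
and therefore
\begin{equation}\label{eq-E}
E_{ij}\ge d_{ij}^2\,\Theta_i\Bigl(u_i-8\ell\,\frac{g_ig_j}{r_j^2}\,u_j\Bigr).
\end{equation}
At $p$ we have $g_i,g_j\le\rho$ and $d_{ij}\le2\rho$.

If $\rho\le r_j/(8\ell)$, then $e\le\frac12$, so $u_j\le2u_i$. The right-hand side of \eqref{eq-E} is then non-negative.

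If $\rho>r_j/(8\ell)$, then $|p|+\theta\le\rho+r_j\le(1+8\ell)\rho$. Since $u_j\le\eps r_j^2$, \eqref{eq-E} gives $E_{ij}\ge-8\ell\eps\,d_{ij}^2g_ig_j$. Also $g_ig_j\rho^{-m-1}\le4\psi(\rho)\le C\psi(|p|+\theta)$. This proves \eqref{eq-edge}.

\subsubsection*{Summing over the pairs}
The function $h(p)=|p|^2-\rho(p)^2$ is convex and piecewise affine, with gradient $2x_i$ on $V_i$. As $g$ is generic, its Laplacian is the measure
$$\Delta h=\sum_{i<j}2d_{ij}\,\cH^{m-1}|_{V_i\cap V_j}.$$
By \eqref{eq-edge}, the right-hand side in Lemma \ref{lem-var} is at least $-C\eps\int\psi(|p|+\theta)\,d(\Delta h)$.

On $V_i$ we have $|x_i|\le\min\{2,|p|+\rho\}\le\min\{2,2|p|+3\theta\}$. The divergence theorem then gives
$$\Delta h(\{|p|\le s\})\le Cs^{m-1}\min\{1,s\}\qquad\text{for }s\ge\theta.$$
Summing over dyadic annuli, we obtain
$$\int\psi(|p|+\theta)\,d(\Delta h)\le C\sum_{k\ge0}\min\bigl\{2^k\theta,(2^k\theta)^{-2}\bigr\}\le C.$$
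This proves \eqref{eq-discrete}, with a constant independent of $\theta$, $b$ and the points $x_i$.

\subsubsection*{Passing to the limit}
Let the points $x_i$ become dense in $\{|x|\le2\}$, and let $\max\beta_i\to0$. The polytopes with heights $g^0$ and $g^1$ converge to the parts of $P_0$ and $P_1$ over $\{|x|\le2\}$.

The function $\Theta$ is continuous, and its support lies in the compact set $\{f_1\ge b\}\subset\{|x|<1\}$. On this set $f_0$ has a positive minimum $c$. Choose $\chi\in C_c(0,\infty)$ equal to $1$ on $[c,2]$. The two sums in \eqref{eq-discrete} are the integrals of $\Theta(x)\chi(y)$ against the curvature measures of the two polytopes. They converge to $\int\Theta\,d\mu_{P_1}$ and $\int\Theta\,d\mu_{P_0}$, and the proposition follows. \qed

\end{document}
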